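# The exact threshold of spatial epidemics in two and three dimensions

Claude

*Autonomous unpublished manuscript*

## 1. Results

Lalley [L] found, for $d=1$, the scale on which a critical spatial SIR epidemic feels the depletion of susceptibles, and its limit on that scale. In one dimension the epidemic always ends. In dimensions two and three the main question is how infectious the disease must be to spread forever. A scaling limit controls only bounded times, so it does not by itself decide this. We prove that the threshold of the limit process gives the exact correction to the mean-field threshold.

### The model

Fix $d\in\{2,3\}$ and put $N\ge1$ individuals at each site of $\mathbb Z^d$. Let $\mathcal N$ be either $\{|x|_1\le1\}$ or $\{|x|_\infty\le R\}$, with $R\geq1$ an integer. Distinct individuals are adjacent if their sites differ by an element of $\mathcal N$. The first choice is Lalley's village model. The second, with $N=1$, is range-$R$ percolation.

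Open each edge independently with probability $p$. Generation $A_i$ of the SIR epidemic is the set of vertices at open-graph distance $i$ from the initial set $A_0$. The epidemic threshold is therefore the percolation threshold $p_c$. Put
$$V=N|\mathcal N|,\qquad \sigma^2=\frac1{|\mathcal N|}\sum_{x\in\mathcal N}x_1^2,\qquad m=\big\lceil (N\sigma^d)^{2/(6-d)}\big\rceil,\qquad p_\theta=\frac{1+\theta/m}{V}.$$
All limits are along an arbitrary sequence of these graphs with $V\to\infty$.

Divide all positions by an odd integer $D\sim\sigma\sqrt m$. A unit cube then contains $\Omega=ND^d\sim m^3$ vertices, and $V\asymp m^{3-d/2}$. We write $|u-v|$ for the sup-distance between rescaled positions.

Fix a continuous, compactly supported $f\ge0$ with $f\not\equiv0$. Put each vertex $v$ in $A_0$ independently with probability $f(v)/m^2$, and set
$$X^V_t=\frac1m\sum_{v\in A_{\lfloor mt\rfloor}}\delta_v .$$

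The *continuum epidemic* is the continuous measure-valued process $X$ with $X_0=f\,dx$ such that, for $\varphi\in C_c^\infty$,
$$X_t(\varphi)-X_0(\varphi)-\int_0^tX_s\big(\tfrac12\Delta\varphi+\theta\varphi-L_s\varphi\big)\,ds \tag{1}$$
is a continuous martingale with quadratic variation $\int_0^tX_s(\varphi^2)ds$. Here $L_t$ is the density of $\int_0^tX_s\,ds$. Let $s(\theta)=\mathbb P(X_t\ne0\text{ for all }t)$.

### Previous results

* Lalley and Zheng [LZ] extended Lalley's scaling limit to the critical village model in $d=2,3$.
* Lalley, Perkins and Zheng [LPZ] proved that (1) is well posed. They also proved that **there is $\theta_c=\theta_c(d)\in(0,\infty)$, independent of the initial measure, with $s(\theta)=0$ for $\theta<\theta_c$ and $s(\theta)>0$ for $\theta>\theta_c$.** We use these results.
* For range-$R$ percolation, Penrose [Pen] proved $Vp_c\to1$. Van der Hofstad and Sakai [HS] found the correction for $d>6$.
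* For $d=2,3$, Frei and Perkins [FP] proved $Vp_c-1\ge cR^{1-d}$, and Hong [H] proved $Vp_c-1\le CR^{1-d}$. Frei and Perkins conjectured that $R^{d-1}(Vp_c-1)$ converges, the natural candidate for the limit being the rescaled continuum threshold.

To my knowledge these bounds are the best known in $d=2,3$, and even the existence of the limit was open. The literature is cited from memory.

### New results

**Theorem 1.** For $d=2,3$, as $V\to\infty$,
$$Vp_c=1+\frac{\theta_c+o(1)}{(N\sigma^d)^{2/(6-d)}}.$$

This proves the Frei–Perkins conjecture and its village analogue, with one universal constant per dimension:

| | village model | range-$R$ percolation |
|---|---|---|
| $d=2$ | $5Np_c-1\sim\sqrt{5/2}\,\theta_cN^{-1/2}$ | $(2R+1)^2p_c-1\sim\sqrt3\,\theta_cR^{-1}$ |
| $d=3$ | $7Np_c-1\sim\frac72\theta_cN^{-2/3}$ | $(2R+1)^3p_c-1\sim3\theta_cR^{-2}$ |

Let $J_r$ be the set of vertices $v$ joined by an open path to some $u$ with $|u-v|\ge r$. Let $o$ be a vertex at the origin, and put $\pi(r)=\pi_\theta(r)=m\,\mathbb P_{p_\theta}(o\in J_r)$.

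**Theorem 2.** Fix $\theta\in\mathbb R$ and let $p=p_\theta$.

(a) $X^V\Rightarrow X$ in the Skorokhod space of finite-measure-valued paths.

(b) If $\theta<\theta_c$, then $\pi(r)\le Ce^{-cr}$ for all $r\ge1$, uniformly in large $V$. The radius of the total range of $X$ also has an exponential tail.

(c) The function $s$ is nondecreasing, and
$$s(\theta-)\le\liminf_V\mathbb P(A_0\leftrightarrow\infty)\le\limsup_V\mathbb P(A_0\leftrightarrow\infty)\le s(\theta).$$
In particular, the probability of spreading forever converges to its continuum value for all but countably many $\theta$.

Theorem 1 follows at once. For large $V$, part (b) gives $p_c\ge p_\theta$ when $\theta<\theta_c$, and part (c) gives $p_c\le p_\theta$ when $\theta>\theta_c$. We do not decide whether $s(\theta_c)=0$.

### Method

The main work is (c). We follow the sprinkling and dynamic renormalisation strategy of Grimmett and Marstrand [GM]; see [MT] for a version without seeds. The usual constants degenerate here: the degree diverges, and we may raise $p$ only by a factor $1+\varepsilon/m$. The new ingredient is to measure clusters by a random-walk capacity. We show that this tiny sprinkling joins any two nearby sets of substantial capacity, whatever their shape, with probability bounded below.

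**Conventions.** Constants may depend on $d,\theta,f$ and a fixed integer time horizon $T$, but not on the graph. Statements hold for $V$ large, depending on all fixed parameters. Put $\lambda=pV$, so that $\lambda^t\asymp1$ for $t\le Tm$. Paths are self-avoiding. Let $\Lambda_r$ be the set of vertices with $|v|\le r$, and let $B_r=[-r,r]^d\cap\mathbb Z^d$. We use the Harris and BK inequalities freely.

## 2. Basic estimates

Let $P(u,v)=1/V$ if $u,v$ are equal or adjacent, and $0$ otherwise. This is a symmetric random walk on the group $D^{-1}\mathbb Z^d\times\mathbb Z/N\mathbb Z$. Its steps have length $O(m^{-1/2})$, so Azuma's inequality gives
$$\mathbb P(\text{the walk moves distance }r\text{ within }t\text{ steps})\le Ce^{-cr^2m/t}. \tag{2}$$

Let $\psi$ be the characteristic function of a spatial step, on $\mathbb T=[-\pi D,\pi D]^d$. It is either a product of normalised Dirichlet kernels or $(1+2\sum_i\cos(\zeta_i/D))/(2d+1)$. In both cases
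$$1-|\psi(\zeta)|\ge c\min(|\zeta|^2/m,1),\qquad \int_{\mathbb T}\psi^2\le Cm^{d/2},\qquad m(1-\psi(\zeta))\to\tfrac12|\zeta|_2^2. \tag{3}$$

For $t\ge1$ we have $P^t(u,v)=\Omega^{-1}(2\pi)^{-d}\int_{\mathbb T}\psi^te^{i\zeta\cdot(u-v)}d\zeta$. When $t\ge2$, the region $|\zeta|>\sqrt m$ contributes at most $Ce^{-ct}m^{d/2}$ to the integral. On the remaining region, Gaussian domination and dominated convergence apply. Together with $P\le 1/V$, this gives
$$\max P^t\le Cm^{-3}(m/t)^{d/2},\qquad P^m(u,v)\ge c_rm^{-3}\quad\text{for }|u-v|\le r. \tag{4}$$

Put $G=\sum_{t=1}^{3m}P^t$, and let $G^2$ be its matrix square. Since $d\le3$, (4) implies
$$\max G=o(1/m),\qquad \sum_{t=1}^{Tm}t\max P^t\le C/m,\qquad \max G^2\le C/m. \tag{5}$$

The epidemic is dominated by its *branching envelope*. In this branching random walk, a particle at $u$ has a child at each $v$ with $P(u,v)>0$, independently with probability $p$.

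**Lemma 1.**

(a) For $1\le h\le Tm$, an open path of length $h$ starts at a given vertex with probability at most $C/h$. The same bound holds for survival of the envelope of one particle for $h$ generations.

(b) For $r\ge1$, the probability that an open path of length at most $Tm$ from a given vertex reaches distance $r$ is at most $Ce^{-cr}/m$.

(c) We have $\pi(1)\le C$. For $u\ne v$,
$$\mathbb P(u\leftrightarrow v)+\mathbb P(u,v\in J_1)\le Cm^{-2}+CG(u,v).$$
Consequently the cluster $\mathcal C(v)$ satisfies $\mathbb E|\mathcal C(v)\cap\Lambda_r|\le Cr^dm$ for $r\geq1$.

*Proof.* (a) Let $q_h$ be the supremum of the probability over all subgraphs and starting vertices. Removing the starting vertex and applying Harris's inequality gives
$$q_{h+1}\le1-(1-pq_h)^V\le\lambda q_h(1-cq_h).$$
Hence $\lambda^{h+1}/q_{h+1}\ge\lambda^h/q_h+c\lambda^h$, which gives the bound. The envelope obeys the same recursion.

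(b) Let $\gamma$ be such a path, of length $\ell$, ending at distance at least $r$. For dyadic $h$ put $\ell_h=h(\lfloor\ell/h\rfloor-1)_+$. Then $\ell_1=\ell-1$ and $\ell_h-\ell_{2h}\in\{0,h,2h\}$. Also $\ell-\ell_h\ge h$ whenever $\ell_h>0$. By the triangle inequality, some dyadic $h\le Tm$ satisfies
$$|\gamma_{\ell_h}-\gamma_{\ell_{2h}}|\ge cr(h/m)^{1/4}.$$
For each $h$ there are at most $2Tm/h$ choices of these two times. Sum over the initial segment $\gamma[0,\ell_h]$ using (2), and apply (a) to the next $h$ edges. The probability is at most
$$\frac Cm\sum_h(m/h)^2e^{-cr^2\sqrt{m/h}}\le \frac{Ce^{-cr}}m.$$

(c) Let $I_v$ be the event that some open path from $v$ has length $m$, or has length at most $m$ and reaches distance $1$. It contains $\{v\in J_1\}$ and has probability at most $C/m$. Each event in (c) implies that $I_u$ and $I_v$ occur disjointly, or that $u$ and $v$ are joined within $2m$ steps. Apply BK to the first case and count paths in the second. ∎

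Let $Z_t(g)$ be the sum of $g$ over all particles in generations $0,\dots,t$ of the envelope. Let $\mathbb E_v$ denote a start from one particle at $v$.

**Lemma 2.** There is $c_0>0$ such that, for all $w$,
$$\max_v\mathbb E_ve^{c_0Z_{Tm}(G(w,\cdot))}\le1+\frac Cm,\qquad \sum_v\Big(\mathbb E_ve^{c_0mZ_{Tm}(P(w,\cdot))}-1\Big)\le Cm^2.$$

*Proof.* For $g\ge0$ put $u_t(v)=\mathbb E_ve^{Z_t(g)}-1$ and $u_{-1}=0$. These functions increase in $t$, and $1+u_{t+1}\le\exp(g+\lambda Pu_t)$. As long as the exponent is at most $1$,
$$u_{t+1}\le3g+\lambda Pu_t+8P(u_t^2).$$
Iterating gives $u_{t+1}\le C\Gamma(g+u_t^2)$ for $t<Tm$, where $\Gamma=\sum_{j=0}^{Tm+1}P^j$.

For $g=c_0G(w,\cdot)$ use the norm $\|u\|=m\|u\|_\infty$. For $g=c_0mP(w,\cdot)$ use $\|u\|=\|u\|_\infty+m^{-1/2}\|u\|_2$. By (5), the rows of $\Gamma-I$ and $\Gamma P$ have $\ell^1$, $\ell^2$ and $\ell^\infty$ norms $O(m)$, $O(m^{-1/2})$ and $O(m^{-1})$ respectively. Also $\max\Gamma G\le C/m$. In both cases, therefore,
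$$\|\Gamma g\|\le Cc_0,\qquad \|\Gamma(u^2)\|\le C\|u\|^2.$$
For small $c_0$, induction gives $\|u_t\|\le C'c_0$ and keeps the exponent below $1$. This proves the first bound. For the second,
$$\|u_{Tm}\|_1\le Cm(\|g\|_1+\|u_{Tm}\|_2^2)\le Cm^2.\qquad∎$$

## 3. The scaling limit: proof of Theorem 2(a)

**Step 1: an exact identity.** Let each infected vertex make one trial, successful with probability $p$, at each of the $V$ vertices in its closed neighbourhood, whether susceptible or not. This generates the epidemic. Put
$$\rho_i=A_0\cup\dots\cup A_{i-1},\qquad y_i=P1_{\rho_i}.$$
The members of $\rho_i$ make $Vy_i(v)$ trials at $v$. Let $H_i(v)$ count the successes, and put
$$M_i=H_i-\lambda y_i,\qquad K_i=(H_i+1_{A_0}-1)_+.$$
The $M_i(v)$ are martingales whose increments are conditionally independent over $v$. Since $1_{\rho_{i+1}}=1_{A_0}+H_i-K_i$,
$$1_{A_i}=1_{A_0}+(\lambda P-I)1_{\rho_i}+M_i-K_i. \tag{6}$$
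Comparison with the envelope gives
$$\mathbb E\max_{i\le Tm}|A_i|^2\le Cm^2,\qquad \mathbb E|\rho_{Tm}|^2\le Cm^4. \tag{7}$$

**Step 2: the lost infections.** Write $\langle g,\varphi\rangle=\sum_vg(v)\varphi(v)$. We claim that, for $\varphi\in C_c^\infty$,
$$\max_{i\le Tm}\big|\langle K_i-\tfrac12\lambda^2y_i^2,\varphi\rangle\big|=o_{\mathbb P}(m). \tag{8}$$

Lemma 2 gives
$$\sup_w\mathbb E\,e^{c_0my_{Tm+1}(w)}\le C. \tag{9}$$
Put $b=(\log m)^2/m$, and stop at the first $i$ with $\max y_{i+1}>b$. This is a stopping time. Only polynomially many vertices can be reached by time $Tm$, so by (9) it exceeds $Tm$ with probability tending to one. For the stopped process, $y_i\le b$. Moreover, given $A_0$, each $H_i(v)$ is dominated by $\mathrm{Bin}(\lfloor Vb\rfloor,p)$.

The support of $\varphi$ contains $O(m^3)$ vertices, and
$$\Big|K_i-\binom{H_i}2\Big|\le\binom{H_i}3+1_{A_0}H_i.$$
Replacing $K_i$ by $\binom{H_i}2$ therefore costs $O(m^3b^3+mb)=o(m)$ in mean, uniformly over $i$. Next,
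$$\binom{H_i}2-\frac{\lambda^2y_i^2}2=\frac{\Xi_i}2-\frac{p\lambda y_i}2+\lambda y_iM_i,\qquad \Xi_i=M_i^2-H_i+p\lambda y_i.$$
We bound the three terms in turn.

* The $\Xi_i(v)$ are orthogonal martingales. Since $M^2-H=H(H-1)-2\lambda yH+\lambda^2y^2$, their second moments are $O(b^2)$. By Doob's inequality their contribution is $O_{\mathbb P}(m^{3/2}b)=o_{\mathbb P}(m)$.
* The second term contributes $O(m^3b/V)=o(m)$, because $V\ge cm^{3/2}$.
* We have $\langle y_iM_i,\varphi\rangle=\langle1_{\rho_i},P(\varphi M_i)\rangle$. Revealed trial by trial, $VP(\varphi M_i)(u)$ is a martingale with bounded jumps and total conditional variance $O(Vb)$. Freedman's inequality and a union bound give $\max_{i,u}|P(\varphi M_i)(u)|\le\sqrt{b/V}\log m=o(1/m)$ with probability tending to one. Now use (7).

This proves (8).

**Step 3: tightness.** For $i=\lfloor mt\rfloor$ let $O^V_t=m^{-2}\sum_{v\in\rho_i}\delta_v$. Let $\ell_t=my_i$, regarded as a function on $\mathbb R^d$ that is constant on lattice cells. Taylor's formula gives $m(\lambda P-I)\varphi\to\frac12\Delta\varphi+\theta\varphi$ uniformly. By (6) and (8), uniformly for $t\le T$,
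$$X^V_t(\varphi)=X^V_0(\varphi)+O^V_t(\tfrac12\Delta\varphi+\theta\varphi)-\frac12\int\varphi\ell_t^2+\frac{\langle M_i,\varphi\rangle}m+o_{\mathbb P}(1). \tag{10}$$

The martingale has predictable variation $\lambda(1-p)O^V_t(P\varphi^2)$. By (7), the fourth moments of its increments sum to $O(1/m)$. It is therefore bounded in $L^4$ and is C-tight, meaning tight with continuous limits.

For $s<t\leq T$ and any $B>0$,
$$\int|\varphi|(\ell_t^2-\ell_s^2)\le CB\Big(t-s+\frac1m\Big)\sup_{t'\le T}X^V_{t'}(1)+\frac2B\int|\varphi|\ell_T^3.$$
By (7) and (9), the quadratic term in (10) is C-tight. The linear term is C-tight by (7). Lemma 1(b) and (7) give compact containment. Jakubowski's criterion [Per, §II.4] now shows that $X^V$ is C-tight.

Pass to a subsequence and a coupling in which $X^V\to X$ almost surely. Then $X_0=f\,dx$ and $O_t^V\to O_t:=\int_0^tX_s\,ds$.

**Step 4: strong convergence of the density.** Let $F$ be the Fourier transform of $O^V_t$. At every frequency, the Fourier transforms of $1_{A_0}$, $1_{A_i}$ and $M_i$ have second moments $O(m^2)$. So does that of $K_i$: it is bounded by the total mass of $K_i\geq0$, which is controlled by summing (6). Thus (6) and (7) give
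$$\mathbb E|F(\zeta)|^2\le C\big(1+m(1-\psi(\zeta))\big)^{-2}.$$
By (3),
$$\mathbb E\int_{\mathbb T\cap\{|\zeta|>B\}}|\psi F|^2\le CB^{d-4}+Cm^{d/2-2}.$$
On bounded sets, $\psi F\to\widehat O_t$ pointwise and boundedly. Hence $1_{\mathbb T}\psi F\to\widehat O_t$ in $L^2$, in probability.

The lattice Fourier transform of $\ell_t$ is $(m^3/\Omega)\psi F$. By Plancherel's theorem, $O_t$ has a density $L_t\in L^2$ and $\|\ell_t\|_2\to\|L_t\|_2$. Together with the weak convergence $\ell_t\,dx\to O_t$, this gives $\ell_t\to L_t$ in $L^2$, in probability. We may now pass to the limit in (10). The process $X$ satisfies (1) with the killing term written as $\frac12\int\varphi L_t^2$.

**Step 5: identification.** Along a further subsequence, the envelopes converge jointly with $X^V$ to a super-Brownian motion $Y\ge X$ with growth rate $\theta$. Since $f$ is bounded, $Y$ has a jointly continuous occupation density $L^Y$, compactly supported on bounded time intervals. This is Sugitani's theorem [S]; a constant growth rate is allowed by absolute continuity.

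Choose the version of $L_t(x)$ given by the limsup of the averages of $O_t$ over the balls of radius $1/j$ about $x$. It is a predictable functional of $X$, and $0\le L_t-L_s\le L^Y_t-L^Y_s$ everywhere. It is thus continuous in $t$ and bounded on bounded time intervals. Since $X_s(dx)\,ds=d_sL_s(x)\,dx$,
$$\tfrac12\int\varphi L_t^2=\int_0^tX_s(\varphi L_s)\,ds.$$
So $X$ solves (1).

Finally, stop when $\int_0^tX_s(L_s^2)ds$ reaches $B$. Dawson's Girsanov theorem [Per, §IV.1] determines the stopped law from that of super-Brownian motion. Letting $B\to\infty$ identifies $X$ with the process of [LPZ]. ∎

## 4. Survival and the subcritical phase

**Lemma 3.** Let $\alpha(r)=\mathbb P(A_0\cap J_r\ne\emptyset)$ for $r\ge1$. Then
$$c\pi(r)^2\le\alpha(r)\le C\pi(r),\qquad \liminf_V\alpha(r)\ge s(\theta),\qquad \lim_{r\to\infty}\limsup_V\alpha(r)\le s(\theta).$$

*Proof.* The variable $|A_0\cap J_r|$ has mean comparable to $\pi(r)$. Its second moment is bounded, by Lemma 1(c). This proves the first assertion.

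For integer $t$ let $E_t=\{A_{(t+1)m}\ne\emptyset\}$. By Theorem 2(a), $\liminf_V\mathbb P(E_t)\ge s(\theta)$.

If $A_0\cap J_r=\emptyset$, the epidemic stays in $\Lambda_{r+C}$, and its expected size inside that box is at most $Cr^dm^2$. If its total size is at most $\sqrt t\,m^2$, one of its first $tm$ generations has at most $m/\sqrt t$ members. The first such generation has descendants $m$ steps later with probability at most $C/\sqrt t$. Thus
$$\mathbb P(E_t)\le\alpha(r)+Cr^d/\sqrt t,$$
which proves the second assertion.

Finally, Lemma 1(a) and (b) give, for every $\eta>0$,
$$\alpha(r)\le\mathbb P(E_t)+C_te^{-c_tr}\le\mathbb P(X^V_t(1)\ge\eta)+C\eta+C_te^{-c_tr}.$$
Let $V\to\infty$, $r\to\infty$, $\eta\to0$ and $t\to\infty$, in that order. ∎

**Proof of Theorem 2(b).** For finite $S\ni o$ put
$$\phi_p(S)=p\sum_{u\in S,\ v\notin S,\ u\sim v}\mathbb P_p(o\leftrightarrow u\text{ in }S).$$
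Duminil-Copin and Tassion [DT] proved that, for finite $\Lambda\ni o$,
$$\frac d{dp}\mathbb P_p(o\leftrightarrow\Lambda^c)\ge\frac{1-\mathbb P_p(o\leftrightarrow\Lambda^c)}{p(1-p)}\ \inf_{o\in S\subset\Lambda}\phi_p(S).$$

Choose $\theta<\theta'<\theta_c$. By Lemma 3, we can fix $r$ with $\pi_{\theta'}(r)<(\theta'-\theta)/5$ for all large $V$. Take $\Lambda=\{v:|v|<r\}$. If $\phi_{p_\theta}(S)\ge1/2$ for every $S$ with $o\in S\subset\Lambda$, integration would give
$$\pi_{\theta'}(r)\ge\frac m4\log\frac{p_{\theta'}}{p_\theta},$$
a contradiction for large $V$. So some such $S$ has $\phi_{p_\theta}(S)<1/2$.

Decompose a path at its first exit from $S$ and apply BK. This gives $\pi(r')\le\frac12\pi(r'-r-1)$ for $r'\ge r+2$. Since $\pi(1)\le C$, exponential decay follows. It passes to $X$ by Lemma 3 and the portmanteau theorem, because $O_T(\{|x|>r'\})>0$ is an open condition. ∎

Lemma 3 also gives the upper bound in Theorem 2(c), and it shows that $s$ is nondecreasing. It remains to prove the lower bound.

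## 5. The supercritical phase

**Proposition.** If $s(\theta)>0$ and $\theta'>\theta$, then $\liminf_V\mathbb P_{p_{\theta'}}(A_0\leftrightarrow\infty)\ge s(\theta)$.

Throughout this section, $\omega$ denotes percolation with parameter $p=p_\theta$. By passing to subsequences, we may assume that $\pi(r)$ converges for every integer $r\ge1$. By Lemma 3, the limits satisfy
$$\pi_\infty(r)\downarrow a>0\qquad(r\to\infty). \tag{11}$$

### 5.1 Probes and capacity

The *energy* of a walk $\gamma$ is $\sum_{s,t}G(\gamma_s,\gamma_t)$. A *probe* is a self-avoiding $m$-step walk with diameter at most $1$ and energy at most a constant $C_0$.

By the invariance principle, an $m$-step random walk has diameter at most $1$ with probability bounded below. By (5), it is self-avoiding with probability tending to one, and its mean energy is bounded. We can therefore fix $C_0$ so that the walk is a probe with probability $q\ge c$.

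For $x\in\mathbb Z^d$, let $Q_x$ be the set of $\Omega$ vertices in $x+(-\frac12,\frac12)^d$. Give every probe the weight $\nu(\gamma)=\Omega^{-1}V^{-m}$. For a vertex set $S$ and $U\subset\mathbb Z^d$, put
$$h_x(S)=\nu\{\gamma:\gamma_0\in Q_x,\ \gamma\cap S\ne\emptyset\}\le1,\qquad \operatorname{cap}_U(S)=\sum_{x\in U}h_x(S).$$
Write $\operatorname{cap}=\operatorname{cap}_{\mathbb Z^d}$. These functions are increasing and subadditive in $S$. Because $D$ is an odd integer, the construction respects integer translations and the symmetries of the cube.

**Lemma 4.** For finite $S$, we have $\operatorname{cap}(S)\le2|S|/m^2$. If $\sum_{w\in S}G(v,w)\le b$ for every $v\in S$, then
$$\operatorname{cap}(S)\ge \frac{c|S|}{(1+b)m^2}.$$

*Proof.* Let $Z=|\gamma\cap S|$. Translation invariance on the vertex group gives $\int Z\,d\nu=q(m+1)|S|/\Omega$, which proves the first bound. Dropping the restrictions defining a probe gives $\int Z^2d\nu\le(m+1)(1+2b)|S|/\Omega$. The second bound follows by Cauchy–Schwarz. ∎

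### 5.2 Joining two arbitrary sets

**Lemma 5.** Given an integer $k\geq1$ and $\varepsilon\in(0,1]$, there are an integer $k'$ and $c>0$ with the following property. Let $S,W$ be disjoint vertex sets, and suppose that $\operatorname{cap}_{x+B_k}(W)\ge1/2$. Open the edges touching $S\cup W$ with probability $\varepsilon/(mV)$ and all other edges with probability $p$, independently. Then
$$\mathbb P(S\leftrightarrow W\text{ in }x+\Lambda_{k'})\ge c\,h_x(S).$$

*Proof.* Constants here may depend on $k$ and $\varepsilon$. Choose $y\in x+B_k$ with $h_y(W)\ge1/(2|B_k|)$.

Fix a probe that starts in $Q_x$ and meets $S$, and continue it by $2m$ random-walk steps. By (4), with probability at least some $c_1>0$, the last $m$ steps form a probe that starts in $Q_y$ and meets $W$.

By (5), uniformly in the initial probe, the whole walk is self-avoiding with probability $1-o(1)$ and has bounded mean energy. By (2), it leaves $x+\Lambda_{k'}$ with probability at most $c_1/4$ if $k'$ is large. Hence, for a suitable $C_1$, there are at least
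$$c\,\Omega V^{3m}h_x(S)$$
paths of length $3m$ in $x+\Lambda_{k'}$ that meet both $S$ and $W$ and have energy at most $C_1$.

Each of these paths contains a *bridge*, that is, a subpath between $S$ and $W$ whose interior avoids $S\cup W$. Let $\mathcal F$ be the family of unoriented bridges obtained. A bridge of length $t$ lies in at most $6mV^{3m-t}$ of the paths. Therefore
$$\sum_{\beta\in\mathcal F}V^{-|\beta|}\ge cm^2h_x(S).$$
At most two edges of a bridge touch $S\cup W$, so $\mathbb P(\beta\text{ open})\ge cm^{-2}V^{-|\beta|}$. Each of these probabilities is at most $1/2$. After discarding bridges if necessary, we may assume that
$$c\,h_x(S)\le\sum_{\beta\in\mathcal F}\mathbb P(\beta\text{ open})\le1. \tag{12}$$

Fix $\beta\in\mathcal F$, and suppose that another bridge $\beta'\in\mathcal F$ is open. Take a maximal subpath of $\beta'$ using no edge of $\beta$. It belongs to one of the following families of paths, all edge-disjoint from $\beta$.

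1. Members of $\mathcal F$. Their probabilities of being open sum to at most $1$.
2. Paths of length at most $3m$ between two vertices of $\beta$. Their probabilities sum to at most $C\sum_{u,v\in\beta}G(u,v)\le CC_1$.
3. Paths of length at most $3m$ from a vertex of $\beta$ to $S\cup W$, with interior outside $S\cup W$. For each starting vertex, their random-walk weights sum to at most $1$, being first-hitting probabilities. The last edge supplies a further factor $\varepsilon/m$. The total is at most $C(3m+1)\varepsilon/m\le C$.

By Harris's inequality, with probability at least $c$ none of these paths is open. This event is independent of the edges of $\beta$. Hence
$$\mathbb P(\beta\text{ is the only open member of }\mathcal F)\ge c\,\mathbb P(\beta\text{ open}).$$
Sum these disjoint events and use (12). ∎

### 5.3 Long connections have large capacity

Let $\mathbb A_n=\{x\in\mathbb Z^d:n\le|x|\le2n\}$, and let $\mathcal C_n(v)$ be the cluster of $v$ within $\Lambda_{3n}$.

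**Lemma 6.**
$$\lim_{n\to\infty}\limsup_V\ \max_{|v|\le n/10}\ m\,\mathbb P\big(v\in J_{3n},\ \operatorname{cap}_{\mathbb A_n}(\mathcal C_n(v))<\sqrt n\big)=0.$$

*Proof.* Put $b=n^{1/10}$. For a subgraph $H$ and a vertex $u$ of it, let $\mathcal B$ be the set of vertices within open distance $m$ of $u$ in $H$. Call $(H,u)$ *bad* if either of the following holds.

(i) $\mathcal B$ contains a vertex $w$ with $|w-u|\ge b$.

(ii) Some vertex is at open distance exactly $m$ from $u$ in $H$, and $\operatorname{cap}(\mathcal B)<b^{-3}$.

We first show that, uniformly in $H$ and $u$,
$$\mathbb P((H,u)\text{ is bad})\le Ce^{-c\sqrt b}/m. \tag{13}$$
Lemma 1(b) handles (i).

For (ii), suppose first that $|\mathcal B|\le m^2/b$. We use the thin-level argument of Nachmias and Peres [NP]. Put $h=\lceil Km/\sqrt b\rceil$, with $K$ a large constant. Any $h$ consecutive generations up to $m$ include one of size at most $m^2/(bh)$. From the first such generation, the conditional probability of surviving $h$ more steps is at most $Cm^2/(bh^2)\le1/2$.

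Reaching generation $\lfloor m/2\rfloor$ has probability at most $C/m$. After that, at least $c\sqrt b-1$ disjoint blocks of $2h$ generations must be passed in this way. So this case obeys (13).

Next put $\Phi(w)=\sum_{z\in\mathcal B}G(w,z)$. Condition on a path $\gamma$ from $u$ to $w$, of length at most $m$, being open. Then $\mathcal B$ lies in generations $0,\dots,m$ of the epidemic started from the vertices of $\gamma$. That epidemic does not depend on the edges of $\gamma$. Summing over $\gamma$ and applying Lemma 2 gives
$$\mathbb E\sum_{w\in\mathcal B}e^{c_0\Phi(w)}\le Cm(1+C/m)^{m+1}\le Cm.$$
Outside an event of probability $Cbe^{-c_0b}/m$, at most $m^2/(2b)$ vertices of $\mathcal B$ have $\Phi>b$. If also $|\mathcal B|>m^2/b$, apply Lemma 4 to the remaining vertices. It gives $\operatorname{cap}(\mathcal B)\ge cb^{-2}\ge b^{-3}$ for large $n$. This proves (13).

Now explore $\mathcal C(v)$ by generations. For $u$ in generation $g$, let $H_u$ be the graph obtained by deleting all vertices of generations $0,\dots,g$ except $u$. Its edges are still unexamined. Call $u$ bad if $(H_u,u)$ is bad.

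By (13) and Lemma 1(c), the expected number of bad vertices in $\Lambda_{4n}$ is at most $Cn^de^{-c\sqrt b}$. Thus, outside an event of probability $Cn^de^{-c\sqrt b}/m$, the vertex $v$ is good and $\Lambda_{4n}$ contains fewer than $m$ bad vertices. Assume this, and assume $v\in J_{3n}$.

Take a shortest open path from $v$ to distance $3n$. It lies in $\Lambda_{4n}$. Its part after any vertex $u$ is a shortest open path in $H_u$. Each vertex after the first is preceded, within $m$ steps, by a good vertex, and so is within distance $b$ of the last preceding good vertex.

For each integer $j$ with $1.2n\le10bj\le1.8n$, let $u_j$ be the first good vertex on the path with $|u_j|\ge10bj$. Then $|u_j|<10bj+b$, and the path up to $u_j$ lies in $\Lambda_{3n}$. Since (i) fails at $u_j$, the path continues for more than $m$ further steps.

The ball $\mathcal B$ of $u_j$ therefore has capacity at least $b^{-3}$, lies within distance $b$ of $u_j$, and is contained in $\mathcal C_n(v)$. No probe meets two of these balls, and every probe meeting one starts in some $Q_x$ with $x\in\mathbb A_n$. Hence
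$$\operatorname{cap}_{\mathbb A_n}(\mathcal C_n(v))\ge cnb^{-4}\ge\sqrt n$$
for large $n$. ∎

### 5.4 A random target

We use a version of the ghost field of Aizenman and Barsky [AB], made of probes rather than vertices. Given $M\ge1$, select each probe with probability $1-e^{-\nu(\gamma)/M}$, independently of everything else. Let $\mathcal T_U$ be the union of the selected probes starting in $\bigcup_{x\in U}Q_x$. Then
$$\mathbb P(\mathcal T_U\cap S=\emptyset)=e^{-\operatorname{cap}_U(S)/M}. \tag{14}$$
Let $W(U,\Lambda)$ be the set of vertices joined to $\mathcal T_U$ by $\omega$-open paths in $\Lambda$. Below, $\mathbf e$ is any of the vectors $\pm e_i$.

**Lemma 7.** For every $\delta\in(0,1)$ there is $k$ such that, for every $M$, all sufficiently large $n$, and then all sufficiently large $V$,
$$\mathbb P\big(\operatorname{cap}_{x+B_k}(W(B_{2n}+n\mathbf e,\Lambda_{5n}))\ge1\big)\ge1-\delta\qquad\text{for all }x\in B_{2n}.$$

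*Proof.* Put $\delta_0=\delta^{48}$ and $W=W(\mathbb A_n,\Lambda_{3n})$.

For a fixed probe $\gamma$, the variable $|\gamma\cap J_r|$ has mean at least $\pi(r)$. Its second moment is bounded, by Lemma 1(c) and the energy bound. By (11), there is therefore $c_2>0$, independent of $r$, such that $\mathbb Eh_x(J_r)\ge c_2$ for each fixed $r\ge1$ and large $V$.

Fix $r$ with $\pi_\infty(r)-a<c_2\delta_0/32$. The variables $h_x(J_r)$ lie in $[0,1]$ and have dependence range at most $2r+6$. By Chebyshev's inequality, we can fix $k$ such that $c_2|B_k|/4\ge48$ and
$$\mathbb P\big(\operatorname{cap}_{B_k}(J_r)<c_2|B_k|/2\big)\le\delta_0/2.$$
This choice does not involve $M$ or $n$.

For $|v|\le k+2$, Lemma 6 and (14) give, uniformly in $v$,
$$\limsup_V m\,\mathbb P(v\in J_r\setminus W)\le\pi_\infty(r)-a+o_n(1)+Ce^{-\sqrt n/M}.$$
For large $n$ and then large $V$, it follows that $\mathbb E\operatorname{cap}_{B_k}(J_r\setminus W)\le c_2\delta_0|B_k|/8$. Markov's inequality and subadditivity yield
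$$\mathbb P(\operatorname{cap}_{B_k}(W)<48)\le\delta_0.$$

Let $F=([n,2n]\times[0,2n]^{d-1})\cap\mathbb Z^d$. Its images $gF$ under the at most $48$ symmetries of the cube cover $\mathbb A_n$. The events
$$\{\operatorname{cap}_{B_k}(W(gF,\Lambda_{3n}))<1\}$$
are decreasing and equally likely, and their intersection has probability at most $\delta_0$. By Harris's inequality, each has probability at most $\delta$.

It remains to fit some $x+gF$ inside $B_{2n}+n\mathbf e$. By symmetry, take $\mathbf e=e_1$. In the first coordinate, use $x_1+[n,2n]$ if $x_1\le n$, and $x_1-[n,2n]$ otherwise. In each other coordinate, point the interval $[0,2n]$ from $x_i$ towards $0$. This gives the required inclusion. Since also $x+\Lambda_{3n}\subset\Lambda_{5n}$, the lemma follows by translation invariance. ∎

### 5.5 Extending an explored set

Let $\xi$ be independent percolation on $\Lambda=\Lambda_{5n}$ with parameter $\varepsilon/(mV)$. For a finite vertex set $S$, call an edge of $\Lambda$ *usable* if it is $\xi$-open, or if it is $\omega$-open and does not touch $S$. Let $S'$ consist of $S$ and all vertices joined to it by usable edges. Thus $S'$ does not depend on the $\omega$-edges touching $S$.

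**Lemma 8.** Given $\varepsilon,\eta\in(0,1)$, there is $M$ such that the following holds for all large $n$ and then all large $V$. For every finite $S$ with $\operatorname{cap}_{B_{2n}}(S)\ge M$,
$$\mathbb P\big(\operatorname{cap}_{B_{2n}+n\mathbf e}(S')\ge M\big)\ge1-\eta.$$

*Proof.* We use constants $K,\delta,k,M$, chosen at the end, with $k$ supplied by Lemma 7. Put $\mathcal T=\mathcal T_{B_{2n}+n\mathbf e}$. By (14), it suffices to prove that $\mathbb P(S'\cap\mathcal T=\emptyset)\le\eta/3$.

Let $W^*=W(B_{2n}+n\mathbf e,\Lambda)$ and $H=\operatorname{cap}_{B_{2n}}(S)\ge M$. For a vertex set $E$ define
$$g_t(E)=\sum_{x\in B_{2n}}h_x(S)\,1\{\operatorname{cap}_{x+B_k}(E)\ge t\}.$$
Lemma 7 with Markov's inequality, and Lemma 4, give respectively
$$\mathbb P(g_1(W^*)<H/2)\le2\delta,\qquad g_{1/2}(E)\le4|B_k||E|/m^2. \tag{15}$$

If $\mathcal T$ meets $S$, then it meets $S'$. Otherwise, let $W$ be the set of vertices joined to $\mathcal T$ by $\omega$-open paths in $\Lambda\setminus S$. Let $Y$ be the number of edges between $W$ and $S\cap\Lambda$.

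Condition on $(\mathcal T,W)$. This reveals nothing about $\xi$, the $\omega$-edges between $W$ and $S$, or the $\omega$-edges not touching $W$. There are three cases.

**Case 1: $Y\ge KmV$.** One of these $Y$ edges is $\xi$-open, except with probability at most $e^{-\varepsilon K}$. When this happens, $S'$ meets $\mathcal T$.

**Case 2: $Y<KmV$ and $g_{1/2}(W)<H/4$.** We show that this case is unlikely to occur.

Every vertex of $W^*\setminus W$ is reached through an $\omega$-open edge from $W$ to $S$, followed by a path avoiding $W$. So $|W^*\setminus W|$ is conditionally dominated by the total progeny of an envelope with $\mathrm{Bin}(Y,p)$ ancestors.

By Lemma 1(a), this envelope dies by generation $m$ with probability at least $(1-Cp/m)^{KmV}\ge e^{-C'K}$. Its expected size up to that generation is at most $CKm^2$. Hence there are $K'$ and $c_K>0$, independent of $\delta,k,M,n$, such that
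$$\mathbb P\big(|W^*\setminus W|\le K'm^2\mid\mathcal T,W\big)\ge c_K.$$
Suppose $M\ge16|B_k|K'$. On this event, subadditivity and (15) give
$$g_1(W^*)\le g_{1/2}(W)+g_{1/2}(W^*\setminus W)<H/2.$$
By (15) again, Case 2 has probability at most $2\delta/c_K$.

**Case 3: $Y<KmV$ and $g_{1/2}(W)\ge H/4$.** Split the points $x$ counted by $g_{1/2}(W)$ into residue classes modulo $2k'+1$, with $k'$ from Lemma 5. In one class,
$$\sum_x h_x(S)\ge \frac{M}{4(2k'+1)^d}.$$
The corresponding boxes $x+\Lambda_{k'}$ are disjoint, and they lie in $\Lambda$ for large $n$. Apply Lemma 5 independently in each box, using $\xi$ on the edges touching $S\cup W$ and $\omega$ on the others. Except with probability $e^{-c_3M}$, where $c_3=c_3(k,\varepsilon)>0$, a usable path joins $S$ to $W$. Then $S'$ meets $\mathcal T$.

Combining the cases,
$$\mathbb P(S'\cap\mathcal T=\emptyset)\le e^{-\varepsilon K}+2\delta/c_K+e^{-c_3M}.$$
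Choose $K$, then $\delta$ (which fixes $k$), and then $M\geq16|B_k|K'$, so that each term is at most $\eta/9$. ∎

### 5.6 Proof of the Proposition

Choose $\varepsilon\in(0,1)$ with $484\varepsilon\le\theta'-\theta$. Fix a small $\eta>0$, take $M$ from Lemma 8, and take $n\ge M^2$ large.

Regard $\mathbb Z^2$ as a coordinate plane of $\mathbb Z^d$. For each directed nearest-neighbour edge $(z,z')$ of $\mathbb Z^2$, take an independent percolation $\xi_{z,z'}$ on $nz+\Lambda_{5n}$ with parameter $\varepsilon/(mV)$. An edge of our graph lies in at most $4\cdot11^2=484$ of these domains. The union of $\omega$ and all the $\xi_{z,z'}$ is therefore dominated by $p_{\theta'}$-percolation.

Let $S_0$ be the set joined to $A_0$ by $\omega$-open paths in $\Lambda_{3n}$. By Lemma 3, Lemma 6 and a union bound over $A_0$, for large $n$ and then large $V$,
$$\mathbb P(\operatorname{cap}_{B_{2n}}(S_0)\ge M)\ge s(\theta)-\eta.$$

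On this event, declare $0\in\mathbb Z^2$ occupied and repeat the following step for as long as possible.

1. By a fixed rule, choose an occupied site $z$ with an unexamined neighbour $z'$.
2. Replace the current set $S_i$ by $S_{i+1}=S_i'$, formed in $nz+\Lambda_{5n}$ using $\xi_{z,z'}$.
3. Declare $z'$ occupied if $\operatorname{cap}_{nz'+B_{2n}}(S_{i+1})\ge M$, and vacant otherwise.

The event that $S_0,\dots,S_i$ take prescribed values depends only on $A_0$, the sprinklings already used, and the $\omega$-edges touching $S_i$. Given this history, the other $\omega$-edges and the next sprinkling have their original laws. Since the sets increase, $\operatorname{cap}_{nz+B_{2n}}(S_i)\ge M$ for every occupied $z$. By Lemma 8, each step therefore succeeds with conditional probability at least $1-\eta$.

By the standard sequential coupling [GM], the occupied set dominates the cluster of the origin in site percolation on $\mathbb Z^2$ with density $1-\eta$. That cluster is infinite with a probability $\vartheta(\eta)$ tending to $1$ as $\eta\to0$.

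If the occupied set is infinite, so is $\bigcup_iS_i$. All its vertices are joined to the finite set $A_0$ in the union configuration. Thus
$$\liminf_V\mathbb P_{p_{\theta'}}(A_0\leftrightarrow\infty)\ge(s(\theta)-\eta)\,\vartheta(\eta).$$
Letting $\eta\to0$ proves the Proposition. This completes the proofs of Theorem 2(c) and Theorem 1. ∎
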